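\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,titlesec}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\O{\mathscr{O}}
\renewcommand\P{\mathbf{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\F{\mathscr{F}}
\newcommand\I{\mathscr{I}}
\newcommand\V{\mathscr{V}}
\newcommand\W{\mathscr{W}}
\newcommand\K{\mathscr{K}}
\newcommand\m{\mathfrak{m}}
\newcommand\lto{\longrightarrow}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}

\title{The optimal bound for the gonality conjecture\\ on curves with planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
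\maketitle

\section{Introduction}

Rathmann proved that the syzygies of any line bundle of degree at least $4g-3$ on a smooth curve determine its gonality $k$. Niu and Park lowered the bound to $2g+k$, which is optimal, and found all exceptions in the two degrees below it. This note shows that smoothness is not needed: the optimal bound and the list of exceptions are the same for every integral curve with planar singularities, whatever their number and multiplicity.

\bigskip
Let $C$ be an integral complex projective curve of arithmetic genus $g\ge2$ whose tangent spaces have dimension at most $2$, and let $K$ be its dualizing line bundle. The degree of a torsion-free sheaf $F$ of rank one is $\chi(F)-\chi(\O_C)$. The gonality $k=\gon(C)$ is the least degree of such a sheaf with $h^0(F)\ge2$.

For line bundles $B$ and $L$ on $C$, let $K_{p,q}(C,B;L)$ be the cohomology of the Koszul complex
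\begin{multline*}
\wedge^{p+1}H^0(L)\otimes H^0(B\otimes L^{q-1})\lto\wedge^{p}H^0(L)\otimes H^0(B\otimes L^{q})\\
\lto\wedge^{p-1}H^0(L)\otimes H^0(B\otimes L^{q+1}).
\end{multline*}
We omit $B$ if it is trivial. The groups $K_{p,1}(C;L)$ form the linear strand of the minimal resolution of $\oplus_mH^0(L^m)$ over $\Sym H^0(L)$. Put $r=h^0(L)-1$.

For smooth $C$ and $\deg L\gg0$, Green and Lazarsfeld \cite{GL} predicted that this strand ends at $p=r-k$, and Ein and Lazarsfeld \cite{EL} proved it. Rathmann \cite{Ra} obtained the bound $\deg L\ge4g-3$. Farkas and Kemeny \cite{FK} reached $2g+k-1$ for a general curve of each gonality, and Castryck \cite{Cas} observed that this bound fails for plane curves. The result for all smooth curves in degree $\ge2g+k-2$ is due to Niu and Park \cite[Thm.~1.1]{NP}. Among singular curves, general nodal ones were studied in \cite{BFT}.

\begin{theorem}\label{thm11}
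If $\deg L\ge2g+k-2$, then
\[
K_{p,1}(C;L)\ne0\iff1\le p\le r-k,
\]
except in the following two cases, where the range is $1\le p\le r-k+1$:
\begin{itemize}
\item[\textup{(i)}] $L=K\otimes A$ for a line bundle $A$ of degree $k$ with $h^0(A)=2$;
\item[\textup{(ii)}] $C$ is a plane curve of degree $k+1$ and $L=K\otimes\O_C(1)$.
\end{itemize}
In particular, the equivalence holds whenever $\deg L\ge2g+k$.
\end{theorem}

By (ii), the last bound cannot be lowered. We make no claim about reducible curves or non-planar singularities.

\bigskip
As in the smooth case, the theorem comes from a vanishing result for a $p$-very ample line bundle $B$. Here $p$-very ample means that every subscheme of length $p+1$, Cartier or not, imposes independent conditions on $H^0(B)$.

The \emph{polar scheme} of a rational section $\sigma$ of a line bundle $A$ is defined by the ideal of functions $f$ for which $f\sigma$ is regular. Let $\Sigma_a(A)$ be the variety of rational sections whose polar scheme has length $a$. It is open in the scheme of pairs $(\eta,\sigma)$, where $\eta\subset C$ has length $a$ and $\sigma\in\Hom(I_\eta,A)$. We put $\dim\emptyset=-\infty$.

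\begin{theorem}\label{thm12}
Let $B$ be $p$-very ample, and put $A=L\otimes B^{-1}$ and $j=h^0(B)-p-2$. If
\begin{equation}\label{eq1}
\dim\Sigma_a(A)\le\chi(A)+j+a
\end{equation}
for $0\le a\le j$, then $K_{p,1}(C,B;L)=0$.
\end{theorem}

All these inequalities hold under Rathmann's hypothesis $H^1(A)=0$. The one for $a=0$ says that $h^1(A)\le j$. This is the hypothesis of Niu and Park \cite[Thm.~1.3]{NP}, and on a smooth curve it implies the others (see \ref{lm32}).

\bigskip
We use the description of $K_{p,1}$ due to Voisin and Ein--Lazarsfeld, and the idea of Niu and Park to compare the two projections of a product of symmetric products. For singular $C$ these become Hilbert schemes. We make the comparison with a sheaf that Arinkin \cite{Ari} constructed from Haiman's theorem.

The dimension count of Niu and Park is then no longer available, because a divisor on a singular curve can contain large families of subschemes. Three further steps are needed to reach the optimal bound.
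\begin{itemize}
\item[(a)] A local cohomology argument shows that only families of polar schemes have to be counted (\ref{prop31}).
\item[(b)] Such a family is isotropic for the symplectic form on the Hilbert scheme of an ambient surface. As a result, a failure of (\ref{eq1}) produces a sheaf of small Clifford index (\ref{prop43}).
\item[(c)] For $B=K$, this sheaf is excluded by a singular version of the Coppens--Martens inequality, which improves by one for sheaves that are not locally free (\ref{prop42}).
\end{itemize}

Section 2 carries the setup over to singular curves. Theorem \ref{thm12} is proved in section 3, and Theorem \ref{thm11} in section 4.

\section{The setup for singular curves}

We fix an embedding of $C$ in a smooth projective surface $X$ \cite{AK}. The Hilbert scheme $X^{[n]}$ is smooth, and the fibre of $X^{[n]}\to X^{(n)}$ over a cycle with $s$ distinct points has dimension $n-s$ (see \cite[\S3]{Ari}). Hence the subschemes supported on $C$ form a set of dimension $n$, and those which also contain a given point form a set of dimension $\le n-1$. The Hilbert scheme $C^{[n]}$ is an integral local complete intersection of dimension $n$ \cite{AIK}.

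Let $E_{n,B}$ be the bundle on $C^{[n]}$ with fibre $H^0(B|_\xi)$ at $\xi$. Put
\[
N_{n,B}=\det E_{n,B},\qquad T_{n,A}=N_{n,A}\otimes N_{n,\O}^{-1}.
\]
Then $T_{n,A}$ is the pullback of the descent of $A^{\boxtimes n}$ to $C^{(n)}$, and $N_{n,B\otimes A}=N_{n,B}\otimes T_{n,A}$. We write $E_n$ for the bundle on $X^{[n]}$ with fibres $H^0(\O_\xi)$. If $C$ has the equation $f$ on an open set $U\subset X$, then $C^{[n]}\cap U^{[n]}$ is the zero scheme of the section $f$ of $E_n$.

Let $Y$ be the reduced fibre product of $X^{[n]}$ and $X^n$ over $X^{(n)}$, with projections $\psi\colon Y\to X^{[n]}$ and $\tau\colon Y\to X^n$. We use the following results of Haiman \cite{Ha1}, \cite{Ha2}; see \cite[\S1]{Sc} for arbitrary surfaces.
\begin{itemize}
\item[(H1)] $Y$ is normal and Gorenstein, and $\psi$ is finite and flat. Moreover $(\psi_*\O_Y)^{S_{n-1}}=E_n$, and the relative dualizing sheaf is $\omega_\psi=\psi^*(\det E_n)^{-1}\otimes\mathrm{sign}$.
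\item[(H2)] $R\tau_*\O_Y=\O_{X^n}$, and $R^b\tau_*\psi^*(E_n^{\otimes l})=0$ for $b>0$ and $l\ge0$.
\end{itemize}
Since $\psi^*\omega_{X^{[n]}}=\tau^*\omega_{X^n}$, duality also gives $R\tau_*\omega_\psi=\O_{X^n}$. This isomorphism is $S_n$-equivariant, as it is the identity away from the diagonals.

Let $Z$ be a Cohen--Macaulay variety, and let $\F$ be a coherent sheaf on $Z\times C$ which is flat over $Z$ with torsion-free fibres of rank one. We regard $\F^{\boxtimes n}$ as a sheaf on $Z\times X^n$, and define a sheaf on $Z\times X^{[n]}$ by
\[
Q_n(\F)=\big(\psi_*(\omega_\psi\otimes\tau^*\F^{\boxtimes n})\big)^{S_n}.
\]
This construction and part (i) below are Arinkin's \cite[\S4]{Ari}. Symmetric powers of complexes are taken in the derived sense.

\begin{lemma}\label{lm21}
\textup{(i)} $Q_n(\F)$ is Cohen--Macaulay of dimension $\dim Z+n$.

\textup{(ii)} $Rpr_{Z*}Q_n(\F)=\Sym^n(Rpr_{Z*}\F)$.

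\textup{(iii)} For a line bundle $L$ on $C$ we have $Q_n(L)=T_{n,L}$, and the natural map $\wedge^nH^0(L)\to H^0(N_{n,L})$ is an isomorphism.
\end{lemma}
\begin{proof}
On $Z\times X$, the sheaf $\F$ locally has a free resolution of length one. So $\F^{\boxtimes n}$ has one of length $n$. Its pullback to the Cohen--Macaulay scheme $Z\times Y$ is exact outside a set of codimension $n$. By the acyclicity lemma, $L\tau^*\F^{\boxtimes n}=\tau^*\F^{\boxtimes n}$, and this sheaf is Cohen--Macaulay of codimension $n$. This gives (i). Part (ii) follows from $R\tau_*\omega_\psi=\O$ by the projection and K\"unneth formulas.

By (H1), $Q_n(\O_C)$ is locally the cokernel of the map $E_n^\vee\to\O$ given by the equation of $C$. Hence $Q_n(\O_C)=\O_{C^{[n]}}$. Tensoring $\F$ by $L$ twists $Q_n(\F)$ by the descent of $L^{\boxtimes n}$, so $Q_n(L)=T_{n,L}$. Therefore $N_{n,L}$ is the alternating part of $\psi_*\tau^*L^{\boxtimes n}$, and (H2) gives $h^0(N_{n,L})=\dim\wedge^nH^0(L)$. The natural map is injective, as one sees by evaluating at $n$ distinct points.
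\end{proof}

If $B$ is $p$-very ample and $n=p+1$, there is an exact sequence of vector bundles
\[
0\lto M_B\lto H^0(B)\otimes\O_{C^{[n]}}\lto E_{n,B}\lto0.
\]

\begin{lemma}[cf.\ {\cite[Lemma 1.1]{EL}}]\label{lm22}
If $H^1(C^{[n]},M_B\otimes N_{n,L})=0$, then $K_{p,1}(C,B;L)=0$.
\end{lemma}
\begin{proof}
Let $z\in\wedge^pH^0(L)\otimes H^0(B\otimes L)$ be a Koszul cycle. On an affine open set $U\subset C$ where $L$ is trivial, the Koszul complex of sections over $U$ is exact. So $z|_U$ is the boundary of an element of $\wedge^nH^0(U,L)\otimes H^0(U,B)$, and this element defines a section of $E_{n,B}\otimes N_{n,L}$ over $U^{[n]}$.

At a reduced subscheme $\{x_1,\dots,x_n\}$, the $x_n$-component of this section is the value $z(x_1,\dots,x_p;x_n)$, up to a universal sign. As $C^{[n]}$ is integral, the local sections glue to a global one, which determines $z$. By the hypothesis and \ref{lm21}(iii), this section comes from some $\beta\in\wedge^nH^0(L)\otimes H^0(B)$. Then $z$ is the boundary of $\beta$.
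\end{proof}

Let $\I_n$ be the ideal of the universal subscheme in $C^{[n]}\times C$. As $C$ is Gorenstein, its dual $\I_n^\vee$ is flat over $C^{[n]}$ with fibres $I_\xi^\vee$. For a line bundle $A$ we define a perfect complex on $C^{[n]}$ by
\begin{equation}\label{eq2}
\V_{n,A}=Rpr_*(\I_n^\vee\otimes A)=\big(Rpr_*(\I_n\otimes K\otimes A^{-1})\big)^\vee[-1],
\end{equation}
where the second equality is relative duality.

\begin{proposition}\label{prop23}
For line bundles $A$, $G$ on $C$ and all $n,i\ge0$,
\[
H^*\big(C^{[n]},\Sym^i\V_{n,G}\otimes T_{n,A}\big)\cong H^*\big(C^{[i]},\Sym^n\V_{i,A}\otimes T_{i,G}\big).
\]
\end{proposition}
\begin{proof}
Consider $Q_n(\I_i^\vee)$ on $C^{[i]}\times X^{[n]}$. Where the two subschemes are disjoint, it is the structure sheaf of $C^{[i]}\times C^{[n]}$ by \ref{lm21}(iii). The rest of its support has dimension $<n+i$. By \ref{lm21}(i), it is therefore annihilated by the ideal of $C^{[i]}\times C^{[n]}$, and is a maximal Cohen--Macaulay sheaf on this variety.

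Now take the open set of pairs which are either disjoint, or both reduced and contained in the smooth locus of $C$. Its complement has codimension $\ge2$. On it, the map $\O\to Q_n(\I_i^\vee)$ induced by $\O\to\I_i^\vee$ identifies $Q_n(\I_i^\vee)$ with $\O(D)$, where $D$ is the divisor of pairs that meet. The same description applies to $Q_i(\I_n^\vee)$, so the two sheaves are isomorphic.

Tensor this sheaf by $T_{i,G}\boxtimes T_{n,A}$, and compute its cohomology along either projection by \ref{lm21}(ii).
\end{proof}

\section{Vanishing results}

\begin{proposition}\label{prop31}
Let $A$ be a line bundle and $i,j\ge0$. If \textup{(\ref{eq1})} holds for $0\le a\le i$, then
\[
H^m\big(C^{[i]},\Sym^n\V_{i,A}\otimes T_{i,G}\big)=0
\]
for all $m>j$, all $n\ge0$ and all line bundles $G$.
\end{proposition}
\begin{proof}
Put $A'=K\otimes A^{-1}$, $H=H^0(A')$, $h=\dim H$, $E=E_{i,A'}$ and $N=\det E\otimes T_{i,G}$.

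{\bf Step 1.} By (\ref{eq2}) there is an exact triangle $H^0(A)\otimes\O\to\V_{i,A}\to\W$, where $\W$ is the complex $E^\vee\to H^\vee\otimes\O$ in degrees $0$ and $1$. Thus $\Sym^n\V_{i,A}$ is an iterated extension of copies of the complexes $\Sym^l\W$. It suffices to prove the vanishing for $\W$.

Let $\EE=\Spec\Sym E$. Its points are the pairs $(\eta,\lambda)$, where $\lambda$ is a linear form on $H^0(A'|_\eta)$. The elements of $H$ are functions on $\EE$. Let $\K$ be their Koszul complex, in degrees $-h,\dots,0$, and let $Z$ be their common zero set.

The local cohomology of $\O_\EE$ along the zero section is $\oplus_l\Sym^lE^\vee\otimes\det E^\vee$, placed in degree $i$. Identifying $\wedge^tH$ with $\wedge^{h-t}H^\vee$, we obtain
\begin{equation}\label{eq3}
\oplus_nH^m\big(C^{[i]},\Sym^n\W\otimes T_{i,G}\big)\cong H^{m+i-h}_{0}(\EE,\K\otimes N).
\end{equation}
The subscript denotes supports in the zero section.

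{\bf Step 2.} Choose a finite map $\pi\colon C\to\P^1$. Pushing cycles forward gives
\[
\nu\colon C^{[i]}\stackrel{\rho}{\lto}C^{(i)}\lto(\P^1)^{(i)}=\P^i,
\]
where the second map is finite. Let $E'$ be the bundle on $\P^i$ with fibre $H^0(A'|_{\pi^*D})$ at $D$. By the Cayley--Hamilton theorem $\eta\subset\pi^*\nu(\eta)$, so $\nu^*E'$ surjects onto $E$. We get a proper morphism
\[
\phi\colon\EE\lto\EE'=\Spec\Sym E',
\]
under which the preimage of the zero section is the zero section.

We claim that $R^b\phi_*N=0$ for $b>0$. It is enough to show that $R^b\rho_*(\Sym^lE\otimes N)=0$ for all $l$, which is a local question on $C^{(i)}$. Take an affine open set $U\subset X$ such that $\O_X(C)$ is trivial on $U$, and $A'$ and $G$ are trivial on $U\cap C$. The Koszul resolution of $\O_{C^{[i]}}$ on $U^{[i]}$ gives a finite left resolution of $\Sym^lE\otimes N$ by the bundles
\[
\Sym^lE_i\otimes\det E_i\otimes\wedge^tE_i^\vee=\Sym^lE_i\otimes\wedge^{i-t}E_i .
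\]
These are summands of tensor powers of $E_i$. By (H2) they have no higher cohomology on $U^{[i]}$, and the claim follows.

{\bf Step 3.} By duality, $\lambda$ is a section of $(A\otimes I_\eta^\vee)/A$. The pair $(\eta,\lambda)$ lies in $Z$ exactly when $\lambda$ is the polar part of a rational section $\sigma$ of $A$, and then $\sigma$ is unique modulo $H^0(A)$.

Let $\eta'\subset\eta$ be the polar scheme of $\sigma$, and let $a$ be its length. The point $\phi(\eta,\lambda)$ depends only on $\sigma$ modulo $H^0(A)$ and on the divisor $\nu(\eta)-\nu(\eta')\in\P^{i-a}$. Hence (\ref{eq1}) gives
\[
\dim\phi(Z)\le\max_{a\le i}\big(\dim\Sigma_a(A)-h^0(A)+i-a\big)\le j+i-h.
\]

By Step 2, the complex $R\phi_*(\K\otimes N)$ has cohomology sheaves only in degrees $\le0$. They are supported on $\phi(Z)$. The right-hand side of (\ref{eq3}) is the hypercohomology of this complex with supports in the zero section of $\EE'$. By Grothendieck's vanishing theorem it is zero for $m+i-h>\dim\phi(Z)$, and so for $m>j$.
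\end{proof}

\begin{proof}[Proof of Theorem \ref{thm12}]
Let $n=p+1$. The bundle $M_B$ has rank $j+1$, so by \ref{lm22} we may assume $j\ge0$. As $\det M_B=N_{n,B}^{-1}$, we have
\[
M_B\otimes N_{n,L}=\wedge^jM_B^\vee\otimes T_{n,A}.
\]
By \ref{lm22} it therefore suffices to show that
\begin{equation}\label{eq4}
H^s(C^{[n]},\wedge^iM_B^\vee\otimes T_{n,A})=0\qquad\text{for $0\le i\le j$ and $s+i>j$.}
\end{equation}

We use induction on $i$. Take $G=K\otimes B^{-1}$. By (\ref{eq2}) and the $p$-very ampleness of $B$, the cohomology sheaves of $\V_{n,G}$ are $H^0(G)\otimes\O$ in degree $0$ and $M_B^\vee$ in degree $1$. Both are locally free, so there is a spectral sequence
\[
E_2^{s,b}=H^s(\wedge^bM_B^\vee\otimes T_{n,A})\otimes\Sym^{i-b}H^0(G)\ \Longrightarrow\ H^{s+b}(\Sym^i\V_{n,G}\otimes T_{n,A}).
\]
The group in (\ref{eq4}) is $E_2^{s,i}$. It lies in the top row, so no differential reaches it. The targets of the differentials leaving it vanish by induction. It is thus a subquotient of the abutment, which is zero in degrees $>j$ by \ref{prop23} and \ref{prop31}.
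\end{proof}

For poles at smooth points, the dimension count of \cite{NP} is sufficient.

\begin{lemma}\label{lm32}
Assume $h^1(A)\le j$ and $a\le j$. Let $\Sigma$ be a component of $\Sigma_a(A)$ whose general member has its polar scheme in the smooth locus of $C$. Then $\dim\Sigma\le\chi(A)+j+a$.
\end{lemma}
\begin{proof}
Let $w$ be the dimension of the family of polar schemes $\eta$, and let $\ell=h^0(K\otimes A^{-1}(-\eta))$ for its general member. By Riemann--Roch, $\dim\Sigma\le w+\chi(A)+a+\ell$.

If $\ell=0$, we use $w\le a\le j$. Otherwise, note that a nonzero section of $K\otimes A^{-1}$ vanishes on only finitely many such $\eta$. This gives $w+\ell\le h^1(A)\le j$.
\end{proof}

\section{The canonical bundle}

In this section a \emph{sheaf} on $C$ is torsion-free of rank one. Its Clifford index is $c(F)=\deg F-2h^0(F)+2$.

If $h^0(F)$ and $h^1(F)$ are positive, then $c(F)\ge0$, because the pairing $H^0(F)\otimes\Hom(F,K)\to H^0(K)$ has no zero divisors. In particular $k\ge2$. Every sheaf with a nonzero section has the form $I_\xi^\vee$, and $h^0(I_\xi^\vee)=h^1(K\otimes I_\xi)$. Hence $K$ is $(k-2)$-very ample.

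We first bound $c(F)$ from below. Following \cite{CM} and \cite{ELMS}, we use Castelnuovo's count of the $(2s-2)$-secant $(s-2)$-planes to a curve in $\P^s$.

Take a line bundle of degree $d$ on a smooth curve of genus $g$, and let $E$ be its tautological bundle on the $(2s-2)$-nd symmetric product. Let $\mathscr{U}$ be the universal subbundle on the Grassmannian $G(2,s+1)$. Castelnuovo's formula (see \cite[\S1]{ELMS}) says that the top Chern number of $E\boxtimes\mathscr{U}^\vee$ is
\[
\kappa(d,g,s)=\sum_{i=0}^{s-1}\frac{(-1)^i}{s-i}\binom{d-s-i+1}{s-1-i}\binom{d-s-i}{s-1-i}\binom gi .
\]

\begin{lemma}\label{lm41}
Let $F$ be a sheaf of degree $d$ with $h^0(F)\ge s+1\ge2$, and suppose that $k>d-2s+2$. Then $\kappa(d,g,s)=0$. If $F$ is not locally free, then also $\kappa(d-1,g-1,s)=0$.
\end{lemma}
\begin{proof}
Fix $V\subset H^0(F)$ of dimension $s+1$. Let $E$ be the tautological bundle on the scheme $\Quot(F)$ of quotients of $F$ of length $2s-2$. The evaluation section of $E\boxtimes\mathscr{U}^\vee$ on $\Quot(F)\times G(2,V)$ has no zero, since a zero would give a subsheaf of degree $d-2s+2$ with two sections. So the top Chern class of this bundle has degree zero on $\Gamma\times G(2,V)$, for every $(2s-2)$-cycle $\Gamma$ on $\Quot(F)$.

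It remains to find cycles on which this degree equals the stated numbers. The existence of such a cycle does not depend on $V$. It is preserved when the pair $(C,F)$ specializes in a flat family, by taking closures in the relative Quot scheme.

The sheaf $F$ is a limit of line bundles on $C$ \cite{AIK}, and $C$ can be smoothed together with any line bundle. This gives a cycle with the number $\kappa(d,g,s)$.

Now suppose that $F$ is not free at a point $o$, and let $x,y$ be coordinates on $X$ at $o$. Locally $F$ is the cokernel of a square matrix $M$ of size $\ge2$ with entries in $(x,y)$, and $\det M$ is an equation of $C$. Deform $M$ to
\[
M+t\cdot\mathrm{diag}(x,y,1,\dots,1).
\]
For generic $t$, the determinant has a node at the origin, and the cokernel is not free there. Local deformations of a pair $(C,F)$ extend to global ones \cite[\S A]{FGS}. So $F$ is a specialization of the direct image of a sheaf of degree $d-1$ on an integral curve of genus $g-1$ with planar singularities, namely the normalization of the generic fibre at this node. The Quot scheme of that sheaf maps to the Quot scheme of its direct image, compatibly with $E$. The previous paragraph now provides a cycle with the number $\kappa(d-1,g-1,s)$.
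\end{proof}

For smooth curves, part (ii) of the next result is due to Coppens and Martens \cite{CM}.

\begin{proposition}\label{prop42}
\textup{(i)} $k\le(g+3)/2$.

\textup{(ii)} If $h^0(F)\ge2$ and $h^1(F)\ge2$, then $c(F)\ge k-3$.

\textup{(iii)} If in addition $F$ is not locally free, then $c(F)\ge k-2$.
\end{proposition}
\begin{proof}
For $g,q\ge0$ put
\[
H_q(y)={}_2F_1(q+1,q+2;2;y),\qquad P_{g,q}=(1-y)^gH_q .
\]
Then $\kappa(d,g,s)$ is the coefficient of $y^{s-1}$ in $P_{g,q}$, where $q=d-2s+1$. Euler's transformation gives
\[
P_{g,q}=(1-y)^{g-2q-1}\,{}_2F_1(1-q,-q;2;y).
\]
The last factor is $1$ if $q=0$. Otherwise it is the Narayana polynomial of degree $q-1$. It has positive coefficients, and all its roots are real, since it is a M\"obius transform of the Jacobi polynomial $P^{(1,1)}_{q-1}$.

If $g\le2q$, all coefficients of the series $P_{g,q}$ are therefore positive. If $g>2q$, then $P_{g,q}$ is a polynomial of degree $\ge g-q-2$ with only real roots and constant term $1$. By Rolle's theorem, none of its nonzero derivatives has a multiple root at $0$. In both cases:
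\begin{equation}\label{eq5}
\text{for $1\le t<g-q$, the coefficients of $y^{t-1}$ and $y^t$ in $P_{g,q}$ are not both zero.}
\end{equation}

(i) Take $q=\lceil g/2\rceil$, $s=g+1-q$ and a line bundle of degree $d=g+s$. Then $\kappa(d,g,s)>0$, so \ref{lm41} gives $k\le q+1$.

For the other parts, let $d=\deg F$, $s=h^0(F)-1$, $c=d-2s\ge0$ and $t=s-1$. If $s=1$, then $k\le d=c+2$. So we may assume $t\ge1$. The hypothesis $h^1(F)\ge2$ means that $t<g-c-2$.

(ii) Suppose $k>c+3$, and apply \ref{lm41} to $F(x)$ and $F(-x)$ for a smooth point $x$. We get $\kappa(d+1,g,s)=\kappa(d-1,g,s-1)=0$. These are the coefficients of $y^t$ and $y^{t-1}$ in $P_{g,c+2}$, which contradicts (\ref{eq5}).

(iii) Suppose $k>c+2$. By \ref{lm41}, the coefficient of $y^t$ vanishes in both $P_{g-1,c}$ and $P_{g,c+1}$. Write $P=P_{g-2,c}=\sum b_iy^i$. The first vanishing says that $b_t=b_{t-1}$.

With $\vartheta=y\,d/dy$, a comparison of coefficients shows that $(c+2)(1-y)H_{c+1}=(2\vartheta+c+2)H_c$. Therefore
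\[
(c+2)P_{g,c+1}=(1-y)(2\vartheta+c+2)P+2(g-2)yP .
\]
The coefficient of $y^t$ on the right is $(2g-2)b_t$. So $b_t=b_{t-1}=0$, which again contradicts (\ref{eq5}).
\end{proof}

We now turn to sections with a pole at a singular point.

\begin{proposition}\label{prop43}
Let $A$ be a line bundle of degree $e$. Let $\Sigma$ be a component of $\Sigma_a(A)$ whose polar schemes all contain a singular point $o$ of $C$. Then there is a sheaf $F$ with $h^0(F)\ge\dim\Sigma$ such that either
\begin{itemize}
\item[\textup{(i)}] $\deg F=e+2a-2$, or
\item[\textup{(ii)}] $\deg F=e+2a-1$ and $F$ is not locally free.
\end{itemize}
\end{proposition}
\begin{proof}
Give $\Sigma$ its reduced structure. Let $\sigma$ be a general point, with polar scheme $\eta$ and polar ideal $I$. The polar part of $\sigma$ generates a submodule of length $a$ in $(A\otimes I^\vee)/A\cong\omega_\eta$. So $\omega_\eta$ is cyclic, and $\eta$ is Gorenstein.

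{\bf Step 1.} A tangent vector to $\Sigma$ at $\sigma$ gives a deformation $v\in\Hom(I,\O_\eta)$ of $\eta$ and a derivative $\sigma'$, which is a rational section of $A$. They are related by
\[
f\sigma'+v(f)\sigma\equiv0\pmod A\qquad\text{for all local sections $f$ of $I$.}
\]
If $\sigma'=0$, then $v=0$, so the tangent vector is determined by $\sigma'$.

Let $W\subset\Hom(I,\O_\eta)$ be the $\O_\eta$-submodule generated by all these $v$, and let $J\subset I$ be their common kernel. Since $\Hom(I,\O_\eta)$ is the Matlis dual of $I/I^2$, the module $W$ is the dual of $I/J$. Every $\sigma'$ is a section of $F=A\otimes J^\vee$. Thus
\[
h^0(F)\ge\dim\Sigma,\qquad\deg F=e+a+\dim W.
\]
We are free to enlarge $F$ by adding smooth points. It therefore suffices to show that $\dim W\le a-1$, and that in case of equality $J$ is not principal at $o$.

{\bf Step 2.} Choose an affine open set $U\subset X$ which contains $\eta$ and carries a nowhere vanishing $2$-form $\theta$. Let $\tilde I$ be the ideal of $\eta$ in $U$. We view $W$ inside the tangent space $T=\Hom(\tilde I,\O_\eta)$ of $U^{[a]}$, which has dimension $2a$.

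Every $1$-form or $2$-form $\alpha$ on $U$ induces a form $\alpha^{[a]}$ on $U^{[a]}$, and every vector field $w$ induces a vector field $w^{[a]}$. The form $\Omega=\theta^{[a]}$ is symplectic \cite{Be}. The ring $\O(U)$ acts on the tangent bundle of $U^{[a]}$, and
\[
(f\alpha)^{[a]}(v,\dots)=\alpha^{[a]}(fv,\dots),\qquad\Omega(w^{[a]},\cdot)=\theta(w,\cdot)^{[a]} .
\]
Also, $\Omega(w_1^{[a]},w_2^{[a]})$ is the sum of the values of $\theta(w_1,w_2)$ over the underlying cycle. These identities are clear at reduced subschemes, and hold everywhere by continuity. In particular $\Omega(fv,v)=0$ and $\Omega(fv,v')=\Omega(v,fv')$.

In an analytic neighbourhood of $\sigma$, write the cycle of the polar scheme as $\sum n_ix_i$. Here the $x_i$ are maps from $\Sigma$ to $C$ with distinct values, and $x_1$ is the constant map to $o$. By Mumford's functoriality of induced forms \cite[\S1]{Mu}, the pullback of $\alpha^{[a]}$ to $\Sigma$ is $\sum n_ix_i^*\alpha$.

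For $\alpha=f\theta$ this pullback is zero, because $C$ is a curve. Hence the whole module $W$ is isotropic for $\Omega$.

For $\alpha=f\theta(w,\cdot)$, the pullback is zero at $\sigma$ whenever $w$ vanishes at the points of $\eta$ other than $o$. So $w^{[a]}\in W^\perp$ for such $w$. Let $W_o\subset T_o$ be the components at $o$, and let $x,y$ be any local coordinates there. It follows that the elements $\partial_x,\partial_y\in T_o$ lie in $W_o^\perp$. They satisfy
\[
\Omega(\partial_x,\partial_y)=n_1\,\theta(\partial_x,\partial_y)(o)\ne0 .
\]
So $W_o$ is not Lagrangian, and $\dim W\le a-1$.

{\bf Step 3.} Assume $\dim W=a-1$. We localize at $o$ and drop the subscript. Now $R=\O_{\eta,o}$ has length $b=n_1$ and maximal ideal $\m$, and $\dim W=b-1$.

If $b=1$, then $J$ is the maximal ideal of a singular point, which is not principal. So let $b\ge2$, and suppose that $J$ is principal. Then its preimage $\tilde J\subset\O_{X,o}$ is a complete intersection. This has two consequences.
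\begin{itemize}
\item The submodule $I/J$ of $\O_C/J$ has a simple socle. So its dual $W$ is generated by one element $v$.
\item The module $W^\perp\cong(T/W)^\vee\cong\tilde J/\tilde I^2$ is generated by two elements.
\end{itemize}
Because $\Omega(fu,u)=0$ for all $u$, every function $f$ acts as a scalar on the symplectic plane $W^\perp/W$. Hence $\m W^\perp\subset W$, and by the second consequence
\[
W=\m W^\perp=\m\partial_x+\m\partial_y .
\]

A Gorenstein subscheme of codimension two in $X$ is a local complete intersection, so $T\cong R^2$. The annihilator of $v$ has length one, so it is the socle of $R$. Therefore the two coordinates of $v$ generate $\m$, and $v\notin\m^2T$. It follows that $\partial_x$ or $\partial_y$ takes a unit value on $\tilde I$. Thus $\tilde I=(y,x^b)$ in suitable coordinates.

The common kernel of $\m\partial_x+\m\partial_y$ is then $\tilde J=(y^2,x^{b-1}y,x^b)$. This ideal needs three generators, a contradiction.
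\end{proof}

\begin{proposition}\label{prop44}
Let $A$ be a line bundle of degree $e\ge k$, and let $1\le n\le k-1$. If $h^0(A)\le e-n$, then $K_{n-1,1}(C,K;K\otimes A)=0$.
\end{proposition}
\begin{proof}
We apply Theorem \ref{thm12} with $B=K$ and $j=g-1-n$. Here $\chi(A)+j=e-n$, so the hypothesis says that $h^1(A)\le j$.

Suppose that for some $a\le j$, a component $\Sigma$ of $\Sigma_a(A)$ has dimension $\ge e-n+a+1$. By \ref{lm32}, its polar schemes contain a fixed singular point. The sheaf $F$ of \ref{prop43} then satisfies
\[
h^0(F)\ge e-n+a+1\ge2,\qquad h^1(F)\ge g-n-a+1\ge2 .
\]
In case (i) of \ref{prop43} we find $c(F)\le2n-e-2\le k-4$. In case (ii) we find $c(F)\le k-3$, and $F$ is not locally free. Both contradict \ref{prop42}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm11}]
Put $A=L\otimes K^{-1}$, which has degree $e\ge k$. Since $\deg L\ge2g$, the bundle $L$ is nonspecial and globally generated. Green's duality \cite[2.c]{Gr} uses only Serre duality for vector bundles, so it holds on $C$ and gives
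\[
K_{r-n,1}(C;L)^\vee\cong K_{n-1,1}(C,K;L).
\]
These groups vanish for $n\le0$. Clearly also $K_{0,1}(C;L)=0$.

{\bf Step 1} (vanishing). Subtracting general points from $A$ shows that $h^0(A)\le e-k+2$. By \ref{prop44}, we get $K_{p,1}(C;L)=0$ for $p\ge r-k+2$. We get the same for $p=r-k+1$, unless $h^0(A)=e-k+2$.

Suppose that this equality holds. If $e=k$, we are in case (i). Let $e>k$, and note that $h^1(A)=g-k+1\ge1$ by \ref{prop42}(i).
\begin{itemize}
\item If $h^1(A)\ge2$, then $2k-e-2=c(A)\ge k-3$, so $e=k+1$.
\item If $h^1(A)=1$, then $g=k\le3$ by \ref{prop42}(i). Now $k<e\le2g-2$ again forces $e=k+1$.
\end{itemize}
So $A$ has degree $k+1$ and three sections. For $\xi$ of length two, the sheaf $A\otimes I_\xi$ has degree $k-1$, hence at most one section. Thus $A$ is very ample, and we are in case (ii).

{\bf Step 2} (nonvanishing). Let $f$ be a nonconstant rational function, and let $p\ge1$. Suppose that $w_0,\dots,w_p\in H^0(L)$ are independent and that all $fw_i$ lie in $H^0(L)$. Then
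\[
\sum_i(-1)^i\,w_0\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_p\otimes fw_i
\]
is a Koszul cycle. Assume that it is the boundary of $\beta\in\wedge^{p+1}H^0(L)$. Then every contraction of $\beta$ with a linear form lies in $\wedge^p\langle w_0,\dots,w_p\rangle$. So $\beta$ is a multiple of $w_0\wedge\dots\wedge w_p$, which forces $f$ to be constant. Hence $K_{p,1}(C;L)\ne0$.

Choose $\xi$ of length $k$ and a nonconstant $f\in H^0(I_\xi^\vee)$. Taking the $w_i$ in $H^0(L\otimes I_\xi)$ gives the nonvanishing for $1\le p\le r-k$.

In case (i), let $s_0,s_1$ be a basis of $H^0(A)$. We take $f=s_1/s_0$ and the $w_i$ in $s_0H^0(K)$, and reach $p=g-1=r-k+1$.

In case (ii) we have $r-k+1=g$. For a smooth plane curve, $K_{g,1}(C;K\otimes\O_C(1))\ne0$ by the nonvanishing theorem of Green and Lazarsfeld (\cite[Appendix]{Gr}; see \cite{Cas}). The terms of the Koszul complex have constant dimension in the family of integral plane curves of degree $k+1$. The singular case therefore follows by semicontinuity.
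\end{proof}

\begin{thebibliography}{99}
\bibitem{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.
\bibitem{AK} A. Altman, S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979), 775--790.
\bibitem{Ari} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013), 363--388.
\bibitem{BFT} E. Ballico, C. Fontanari, L. Tasin, \emph{Koszul cohomology and singular curves}, arXiv:0909.2964.
\bibitem{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.
\bibitem{Cas} W. Castryck, \emph{A lower bound for the gonality conjecture}, Mathematika 63 (2017), 561--563.
\bibitem{CM} M. Coppens, G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991), 193--212.
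\bibitem{EL} L. Ein, R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES 122 (2015), 301--313.
\bibitem{ELMS} D. Eisenbud, H. Lange, G. Martens, F.-O. Schreyer, \emph{The Clifford dimension of a projective curve}, Compositio Math. 72 (1989), 173--204.
\bibitem{FGS} B. Fantechi, L. G\"ottsche, D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999), 115--133.
\bibitem{FK} G. Farkas, M. Kemeny, \emph{Linear syzygies of curves with prescribed gonality}, Adv. Math. 356 (2019), 106810.
\bibitem{Gr} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem{GL} M. Green, R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.
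\bibitem{Ha1} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001), 941--1006.
\bibitem{Ha2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002), 371--407.
\bibitem{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.
\bibitem{NP} W. Niu, J. Park, \emph{Effective gonality theorem on weight-one syzygies of algebraic curves}, arXiv:2405.13446.
\bibitem{Ra} J. Rathmann, \emph{An effective bound for the gonality conjecture}, arXiv:1604.06072.
\bibitem{Sc} L. Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. 150 (2009), 211--267.
\end{thebibliography}

\end{document}
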